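\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step~#1.}}

\begin{document}
\title[Extinction profiles without symmetry]{Classification of extinction profiles without symmetry for a diffusive Hamilton-Jacobi equation with critical absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The behavior at infinity of the non-negative solutions to $-\Delta_p f+|\nabla f|^{p-1}=f$ in $\R^N$ which tend to zero is classified, for all $N\ge1$ and $p\in(1,2)$ and with no symmetry assumption. A non-trivial solution is either a translate of a single radial profile with exponential decay, which exists if and only if $p>2N/(N+2)$, or it behaves as $(h_K/\alpha)^{-\alpha}$. Here $\alpha=(p-1)/(2-p)$ and $h_K$ is the support function of a closed subset $K$ of the unit sphere which lies in no closed hemisphere. For $N\ge2$, every such set arises from non-radial solutions. The classification was previously known for radial solutions and $p>2N/(N+1)$.
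\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge1$ and $p\in(1,2)$. Diffusion and absorption have the same homogeneity in the equation
\begin{equation}
\partial_tu-\Delta_pu+|\nabla u|^{p-1}=0\ ,\qquad (t,x)\in(0,\infty)\times\R^N\ ,\label{i1}
\end{equation}
where $\Delta_pu=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$. As a result, the function $((2-p)(T-t)_+)^{1/(2-p)}f(x)$, which becomes extinct at time $T$, solves \eqref{i1} whenever its profile $f$ satisfies
\begin{equation}
-\Delta_pf+|\nabla f|^{p-1}=f\quad\text{in }\R^N\ .\label{i2}
\end{equation}
We call \emph{ground state} a non-negative weak solution $f\in C^1(\R^N)$ to \eqref{i2} such that $f\not\equiv0$ and $f(x)\to0$ as $|x|\to\infty$. Radial ground states are found among the solutions $f(\cdot,a)$, $a>0$, to
\begin{equation}
\begin{split}
&(|f'|^{p-2}f')'+\frac{N-1}{r}|f'|^{p-2}f'+f-|f'|^{p-1}=0\ ,\qquad r>0\ ,\\
&f(0)=a\ ,\quad f'(0)=0\ .
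\end{split}\label{i3}
\end{equation}
For $N=1$, Iagar and Lauren\c{c}ot \cite[Theorem~1.1]{IL1} proved that exactly one value of $a$ gives exponential decay, and that it separates the solutions with algebraic decay from those which change sign. In \cite[Theorem~2.1]{IL2} they extended this to $N\ge2$ and $p>2N/(N+1)$, and they used it to describe the extinction of radially non-increasing and rapidly decaying solutions to \eqref{i1}.

We remove both the restriction on $p$ and the assumption of symmetry. Throughout the paper,
$$
q:=\frac1{p-1}\ ,\qquad \alpha:=\frac{p-1}{2-p}=\frac1{q-1}\ ,\qquad p_s:=\frac{2N}{N+2}\ .
$$
The first result completes the radial picture, which changes at $p_s$ and not at $2N/(N+1)$.

\begin{theorem}\label{thm1}
Let $N\ge1$ and $p\in(1,2)$. For $a>0$, problem \eqref{i3} has a unique solution $f(\cdot,a)$. Let $R(a)\in(0,\infty]$ be its first zero. There is $a_*\in(0,\infty]$, which is finite if and only if $p>p_s$, with the following properties:
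\begin{itemize}
\item[(a)] if $a>a_*$ then $R(a)<\infty$ and $f'(R(a),a)<0$;
\item[(b)] if $a=a_*<\infty$ then $R(a)=\infty$ and $(r^{N-1}e^r)^{1/(p-1)}f(r,a)$ has a finite positive limit as $r\to\infty$;
\item[(c)] if $a<a_*$ then $R(a)=\infty$ and $r^\alpha f(r,a)\to\alpha^\alpha$ as $r\to\infty$.
\end{itemize}
\end{theorem}

The exponent in (c) is misprinted as $1/\alpha$ in the statement of \cite[Theorem~1.1]{IL1}; the proof there gives $\alpha$.

To state the main result, we say that a non-empty closed set $K\subset\Sp$ is \emph{admissible} if its support function
$$
h_K(x):=\max_{\theta\in K}x\cdot\theta
$$
is positive for $x\ne0$, that is, if $K$ lies in no closed hemisphere.

\begin{theorem}\label{thm2}
Let $N\ge1$, $p\in(1,2)$, and let $f$ be a ground state. Exactly one of the following holds:
\begin{itemize}
\item[(a)] $p>p_s$ and $f(x)=f(|x-x_0|,a_*)$ for some $x_0\in\R^N$;
\item[(b)] there is a unique admissible set $K$ such that
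\begin{equation}
\lim_{|x|\to\infty}h_K(x)^\alpha f(x)=\alpha^\alpha\ .\label{i4}
\end{equation}
\end{itemize}
\end{theorem}

None of these behaviors can be removed from the list.

\begin{theorem}\label{thm3}
Let $N\ge2$, $p\in(1,2)$, and let $K$ be admissible. There are ground states with arbitrarily small $L^\infty$-norm which satisfy \eqref{i4} and are not radially symmetric about any point.
\end{theorem}

When $N=1$ the only admissible set is $\{-1,1\}$, so that a single algebraic tail appears in \cite{IL1}. When $N\ge2$ the radial tail corresponds to $K=\Sp$, and even this tail does not force symmetry. The choice $K=\{\pm e_1,\dots,\pm e_N\}$ gives profiles whose level sets are asymptotically cubes.

We now outline the proofs. Section~\ref{s2} deals with \eqref{i3}. As in \cite{IL2} we use $g=-|f'|^{p-2}f'$ and a Pohozaev functional. Our functional, and the way two solutions are compared, follow the method devised for Emden-Fowler equations by Kawano, Yanagida, and Yotsutani \cite{KYY93,YY93}. The main work is in Section~\ref{s3} and concerns $w=\alpha f^{-1/\alpha}$. We show that $w$ either grows exponentially in all directions or is globally Lipschitz continuous. In the first case $f$ is radial, by the moving plane method \cite{GNN79}. This method is applied to $p$-Laplace ground states without gradient term in \cite{DPR99}, and the use of the connectedness of the non-critical set comes from \cite{DS04}. Here the gradient term is not Lipschitz continuous, and we handle it by a change of unknown which keeps contact points away from the critical set. In the second case $w$ is convex up to a logarithmic error, and this produces $K$. The theorems are proved in Section~\ref{s4}. The barriers used there for Theorem~\ref{thm3} are modeled on those of Monneau, Roquejoffre, and Roussier-Michon \cite{MRR13} for forced mean curvature motion.

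Two remarks delimit the results. The condition $f\to0$ cannot be dropped from Theorem~\ref{thm2}, since a ground state in a lower dimension also solves \eqref{i2}. Also, as in \cite{IL1,IL2}, the classification concerns the leading behavior at infinity. We do not parametrize the ground states which share the same set $K$.

\section{Radially symmetric profiles}\label{s2}

\subsection{Well-posedness of \eqref{i3}}\label{s2.1}

With $g=-|f'|^{p-2}f'$, problem \eqref{i3} reads
$$
f(r)=a-\int_0^r|g|^{q-1}g\,ds\ ,\qquad g(r)=\int_0^r\Big(\frac sr\Big)^{N-1}(f-|g|)\,ds\ .
$$
This Volterra system has a bounded kernel and locally Lipschitz nonlinearities. It thus has a unique local solution, which depends continuously on $a$ and on constant factors placed in front of the nonlinearities. The solution is global, because $E=f^2/2+|g|^{q+1}/(q+1)$ satisfies $E'\le(q+1)E$. We put
$$
\rho(r):=r^{N-1}e^r\ ,\qquad b:=\frac{\rho'}\rho=1+\frac{N-1}r\ ,\qquad \tau(r):=\frac1{\rho(r)}\int_0^r\rho\,ds\ .
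$$
Since $g'(0)=a/N>0$ and $(\rho g)'=\rho f$ as long as $g>0$, the function $g$ stays positive up to and including the first zero of $f$. Hence
\begin{equation}
f'=-g^q<0\ ,\qquad(\rho g)'=\rho f\ ,\qquad g>\tau f\qquad\text{in }(0,R(a))\ ,\label{b1}
\end{equation}
and $f'(R(a))<0$ if $R(a)<\infty$.

\begin{lemma}\label{lemb1}
There holds $\tau'+b\tau=1$, $\tau(\infty)=1$, and $\tau'$ decreases strictly from $1/N$ to $0$. If $N\ge2$ then $\tau(r)\ge1-(N-1)/r$.
\end{lemma}

\begin{proof}
The differential equation is clear, and $\tau=1-e^{-r}$ if $N=1$. Let $N\ge2$. The formulas
$$
\tau(r)=\int_0^r\Big(1-\frac sr\Big)^{N-1}e^{-s}\,ds=r\int_0^1(1-s)^{N-1}e^{-rs}\,ds
$$
give $1-(N-1)/r\le\tau\le1$, $\tau'(0)=1/N$, and $\tau''(0)<0$. In particular $\tau'=1-b\tau\to0$. At a first zero of $\tau''$ we would have $\tau'''\ge0$, whereas differentiating the equation twice gives at such a point
$$
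\tau'''=\Big(\frac{2(b')^2}b-b''\Big)\tau=\frac{2(N-1)\tau}{r^3}\Big(\frac{N-1}{r+N-1}-1\Big)<0\ .\qedhere
$$
\end{proof}

\subsection{Behavior of $f(r,a)$ as $r\to\infty$}

Let $\mathcal A$, $\mathcal B$, and $\mathcal C$ be the sets of those $a>0$ for which the conclusion of Theorem~\ref{thm1}~(a), (b), and (c) holds, respectively. They are disjoint.

\begin{lemma}\label{lemb2}
There holds $\mathcal A\cup\mathcal B\cup\mathcal C=(0,\infty)$. As $r\to\infty$, $\rho g$ has a finite limit if $a\in\mathcal B$, and $f/g\to1$ if $a\in\mathcal C$.
\end{lemma}

\begin{proof}
Let $R(a)=\infty$. By \eqref{b1}, $f'\le-(\tau f)^q$, so that $f\to0$ and then $g\to0$. The quotient $v=f/g\in(0,1/\tau)$ solves
$$
v'=v(b-v)-g^{q-1}\ .
$$
Given $\delta\in(0,1/2)$, it follows that $v'\ge\delta/4$ whenever $r$ is large and $v\in[\delta,1-\delta]$. Therefore either $v\to1$ or $v\to0$.

If $v\to1$, then $(\alpha f^{-1/\alpha})'=v^{-q}\to1$ and $a\in\mathcal C$. If $v\to0$, then $(\log(\rho g))'=v$ gives $g=e^{-r+o(r)}$, whence $f=\int_r^\infty g^q=e^{-qr+o(r)}$. As $q>1$, we find $\rho g\to I:=\int_0^\infty\rho f\in(0,\infty)$. Thus $f\sim I^q\rho^{-q}/q$ and $a\in\mathcal B$.
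\end{proof}

\subsection{Classification}

Define
\begin{equation}
P:=\rho\Big[\tau f^2-fg+\frac2{q+1}\tau g^{q+1}\Big]\ .\label{b2}
\end{equation}
Then $P(0)=0$, and \eqref{b1} and $(\rho\tau)'=\rho$ give, in $(0,R(a))$,
\begin{equation}
P'=k\rho g^{q+1}\ ,\qquad k:=1+\frac2{q+1}-2b\tau=2\tau'-\frac{2-p}p\ .\label{b3}
\end{equation}
By Lemma~\ref{lemb1}, $k$ decreases strictly to a negative limit, and $k(0)>0$ if and only if $p>p_s$.

\begin{lemma}\label{lemb3}
If $p\le p_s$ then $\mathcal C=(0,\infty)$. If $p>p_s$, then $P>0$ in $(0,R(a))$ for $a\in\mathcal A\cup\mathcal B$, the sets $\mathcal A$ and $\mathcal C$ are open, $\mathcal C$ contains all small $a$, and $\mathcal A$ contains all large $a$.
\end{lemma}

\begin{proof}
\step1 By \eqref{b2}, \eqref{b3}, and Lemma~\ref{lemb2}, we have $P(R(a))>0$ for $a\in\mathcal A$, $P(\infty)=0$ for $a\in\mathcal B$, and $P(\infty)=-\infty$ for $a\in\mathcal C$. If $p\le p_s$ then $P$ is strictly decreasing, and only the last case is possible.

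Let now $p>p_s$. Then $P$ first increases and afterwards can only decrease, so that $P>0$ in $(0,R(a))$ for $a\in\mathcal A\cup\mathcal B$. Thus $a\in\mathcal C$ if and only if $P(r)<0$ for some $r<R(a)$, and $\mathcal C$ is open. The set $\mathcal A$ is open since $f$ changes sign at $R(a)$.

\step2 As $a\to0$, $(f/a,g/a)\to(1,\tau)$ locally uniformly. Hence $a^{-q-1}P(r)\to\int_0^rk\rho\tau^{q+1}$, which is negative for a large fixed $r$. So $a\in\mathcal C$ for small $a$.

\step3 Write $f(r)=aF_a(\lambda r)$ and $g(r)=aG_a(\lambda r)/\lambda$ with $\lambda=a^{(2-p)/p}$. As $a\to\infty$, $(F_a,G_a)$ converges locally uniformly to the solution to
$$
F'=-|G|^{q-1}G\ ,\qquad(s^{N-1}G)'=s^{N-1}F\ ,\qquad(F,G)(0)=(1,0)\ .
$$
Suppose that $F>0$ in $(0,\infty)$ and put $\nu:=(q+1)/(q-1)=p/(2-p)$, so that $2\nu>N$. From $G\ge sF/N$ we get $F\le Cs^{-\nu}$. Since $s^{N-1}G$ increases, $F(s)\ge\int_s^{2s}G^q\ge csG(s)^q$, whence $G^{q+1}\le Cs^{-2\nu}$. Let $P_0$ be given by \eqref{b2} with $(s^{N-1},s/N,F,G)$ in place of $(\rho,\tau,f,g)$. Then $P_0\le Cs^{N-2\nu}\to0$, while $P_0(0)=0$ and $P_0'=k(0)s^{N-1}G^{q+1}>0$. This is impossible. So $F$ has a first zero, at which $F'<0$, and $a\in\mathcal A$ for large $a$.
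\end{proof}

\begin{proposition}\label{propb4}
The set $\mathcal B$ has at most one element.
\end{proposition}

\begin{proof}
Let $a_1<a_2$ belong to $\mathcal B$, with associated functions $f_i$, $g_i$, $P_i$. Put
$$
\omega:=\frac{g_2}{g_1}\ ,\qquad Y:=\rho(g_1f_2-g_2f_1)\ ,\qquad X:=\omega^{q+1}P_1-P_2\ .
$$
Then $\omega(0)=a_2/a_1>1$, $X(0)=Y(0)=0$, and
$$
\omega'=\frac Y{\rho g_1^2}\ ,\qquad Y'=\rho g_1^qg_2(1-\omega^{q-1})\ ,\qquad X'=(\omega^{q+1})'P_1\ .
$$
In particular $Y<0$ for small $r>0$. Suppose that $Y$ has a first positive zero $r_0$. Then $\omega$ decreases in $(0,r_0)$, and $P_1>0$ gives $X(r_0)<0$. Moreover $Y'>0$ somewhere in $(0,r_0)$, so that $\omega(r_0)<1$. But $f_2=\omega f_1$ at $r_0$, and \eqref{b1} gives there
$$
X=\rho\,(\omega^{q+1}-\omega^2)f_1(\tau f_1-g_1)>0\ ,
$$
a contradiction. Hence $\omega$ and $X$ are strictly decreasing in $(0,\infty)$. As $\omega$ is then bounded and $P_i(\infty)=0$, we get $X(\infty)=0=X(0)$, again a contradiction.
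\end{proof}

\section{An alternative formulation}\label{s3}

In this section $N\ge2$ and $f$ is an arbitrary ground state. The positive constants $c$ and $C$ may depend on $N$, $p$, and $f$. We set
$$
\Q[u]:=\Delta_pu+|\nabla u|^{p-1}\ ,
$$
understood in the sense of distributions, so that \eqref{i2} reads $\Q[-f]=f$. If $u\in C^1$ and $\phi\in C^2$ with $\phi'>0$, then
\begin{equation}
\Q[\phi(u)]=\beta(u)\Q[u]+\beta'(u)|\nabla u|^p\ ,\qquad\beta:=(\phi')^{p-1}\ .\label{c1}
\end{equation}
If $u$ is radial and $u'=G^q$ with $G\ge0$, then
\begin{equation}
\Q[u]=G'+bG\ ,\qquad\Q[-u]=G-G'-\frac{N-1}rG\ .\label{c2}
\end{equation}

\subsection{Regularity and comparison}

We use the following known facts on a bounded function $u\in W^{1,p}(B_{2R})$. In (R1) and (R2), $C$ and $\delta$ depend only on $N$, $p$, $R$, and $\Lambda$.
\begin{itemize}
\item[(R1)] If $|u|\le\Lambda$ and $|\Delta_pu|\le\Lambda(1+|\nabla u|^{p-1})$, then $\|u\|_{C^{1,\delta}(B_R)}\le C$ \cite{DB83,To84}.
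\item[(R2)] If $u\ge0$ and $|\Delta_pu|\le\Lambda(|\nabla u|^{p-1}+u^{p-1}+\kappa^{p-1})$ for some $\kappa\ge0$, then $\sup_{B_R}u\le C(\inf_{B_R}u+\kappa)$ \cite{Se64}.
\item[(R3)] If $\Delta_pu$ is bounded, then $|\nabla u|^{p-2}\nabla u\in W^{1,2}(B_R)$ \cite[Theorem~2.1]{CM18}.
\end{itemize}
Near a point where its gradient does not vanish, a $C^{1,\delta}$ solution to \eqref{i2}, or to the equation in Lemma~\ref{lemc2} below, solves a uniformly elliptic analytic equation. It is thus analytic there \cite{Mo58}.

By (R2) with $\kappa=0$, $f$ is positive. By (R1) applied to $f/f(x_0)$ around each point $x_0$, $\nabla\log f$ is bounded and uniformly H\"older continuous. We may thus define $w:=\alpha f^{-1/\alpha}$. This function tends to $\infty$ as $|x|\to\infty$ and, by \eqref{c1},
\begin{equation}
\Q[w]=1+\alpha\frac{|\nabla w|^p}w\ ,\qquad|\nabla w|\le Cw\ ,\qquad|\Delta_pw|\le1+C|\nabla w|^{p-1}\ .\label{c3}
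\end{equation}

The next lemma allows us to argue pointwise, even at critical points.

\begin{lemma}[Comparison]\label{lemc1}
Let $D$ be open and let $u,v\in C^1(D)$ be such that $\Q[u]$ and $\Q[v]$ are continuous. Assume that $\{u-v\ge M_0\}$ is a compact subset of $D$ for some $M_0<M:=\sup_D(u-v)$. Then there is a point of $D$ at which
$$
u-v=M\ ,\qquad\nabla u=\nabla v\ ,\qquad\Q[u]\le\Q[v]\ .
$$
\end{lemma}

\begin{proof}
Otherwise $\Delta_pu>\Delta_pv$ on the compact set $\{u-v=M\}$, hence on the support of $\varphi=(u-v-M+\varepsilon)_+$ for small $\varepsilon>0$. This gives the contradiction
$$
0<\int(\Delta_pu-\Delta_pv)\varphi=-\int\big(|\nabla u|^{p-2}\nabla u-|\nabla v|^{p-2}\nabla v\big)\cdot\nabla\varphi\le0\ .\qedhere
$$
\end{proof}

\begin{lemma}[Monotonicity]\label{lemc2}
Let $v\in C^1(\R^N)$ have a bounded gradient and solve $\Q[v]=c_1+c_2|\nabla v|^p$ with constants $c_1,c_2$. If $e\in\Sp$ and $\sup_x(v(x+se)-v(x))\le o(s)$ as $s\to\infty$, then $\partial_ev\le0$.
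\end{lemma}

\begin{proof}
Suppose that $\partial_ev(x_n)\to\mu:=\sup\partial_ev>0$. By (R1), a subsequence of $v(x_n+\cdot)-v(x_n)$ converges in $C^1_{loc}$ to a solution $\bar v$ with $\partial_e\bar v\le\mu=\partial_e\bar v(0)$. Near a point of the closed set $\{\partial_e\bar v=\mu\}$ the gradient of $\bar v$ does not vanish, and $\partial_e\bar v$ solves a linear uniformly elliptic equation without zero order term. This set is thus open by the strong maximum principle. Hence $\bar v(se)=\mu s$, which contradicts $\bar v(se)\le o(s)$.
\end{proof}

\subsection{Behavior of $w$ as $|x|\to\infty$}

We say that $f$ is \emph{fast} if $f\le Ce^{-c|x|}$, and \emph{slow} if $\nabla w$ is bounded.

\begin{proposition}\label{propc3}
Every ground state is fast or slow.
\end{proposition}

\begin{proof}
\step1 Put $A:=8^q$, $\gamma:=1/(8\alpha+8)$, $w_0:=8\alpha A$, and $s_0:=2N$, and fix $R_0>0$ such that $w\ge w_0$ for $|x|\ge R_0$. For $m\ge2w_0$ define
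$$
H_m(s):=A+\gamma s\Big(1-\frac sm\Big)_+^2\ ,\qquad Z_m(s):=\int_{w_0}^s\frac{d\sigma}{H_m(\sigma)}\ .
$$
For large $r$ we consider two kinds of annuli $D\subset\{|x|>R_0\}$, each with a function $d$:
\begin{align}
D&=\{s_0<|x-y|<r/2\}\ ,\quad d=r/2-|x-y|\ ,\quad\text{where }|y|=r\ ,\label{c4}\\
D&=\{R_0<|x|<r\}\ ,\quad d=|x|-R_0\ .\label{c5}
\end{align}
In both cases $|\nabla d|=1$, $\Delta_pd=\Delta d\ge-1/2$, and $\partial D=\{d=0\}\cup\{d=d_0\}$ with $d_0\le r$. We claim that
\begin{equation}
\min_{\overline D}\,(Z_m(w)-d)=\min_{\partial D}\,(Z_m(w)-d)\ .\label{c6}
\end{equation}
If not, Lemma~\ref{lemc1} gives a point where $z=Z_m(w)$ satisfies $|\nabla z|=1$ and $\Q[z]\ge\Q[d]\ge1/2$. But $A\le H_m(s)\le A+\gamma s$ and $H_m'\ge-\gamma$, so that \eqref{c1} and \eqref{c3} give at this point
$$
\Q[z]=H_m(w)^{1-p}+\frac{\alpha H_m(w)}w-(p-1)H_m'(w)\le A^{1-p}+\frac{\alpha A}{w_0}+(\alpha+1)\gamma=\frac38\ .
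$$
This proves \eqref{c6}.

\step2 Assume that $w/(1+|x|)$ is unbounded. We show that $f$ is fast. Observe first that
\begin{equation}
\begin{split}
&\text{if }m\ge Ar\text{ and }w\ge2m\text{ on }\{d=d_0\}\ ,\\
&\text{then }w\ge\min\{m/2,\,w_0e^{\gamma d/4}\}\text{ in }D\ .
\end{split}\label{c7}
\end{equation}
Indeed, $Z_m(2m)\ge m/A\ge d_0$, so that $Z_m(w)\ge d$ by \eqref{c6}, while $Z_m(s)\le(4/\gamma)\log(s/w_0)$ for $s\in[w_0,m/2]$.

By \eqref{c3} there is $c_0\in(0,1)$ such that $w\ge2c_0w(y)$ on $\overline B_{s_0}(y)$ for all $y$. Let $|y|=r$ be large and $w(y)\ge Mr$ with $A/c_0\le M\le r$. Applying \eqref{c7} to \eqref{c4} with $m=c_0Mr\le r^2$, we obtain $w\ge c_0Mr/2$ in $B_{r/4}(y)$.

By assumption there are points $y_n$ with $r_n=|y_n|\to\infty$ and $w(y_n)\ge M_nr_n$, where $M_n\to\infty$ and $M_n\le r_n$. Any two points of $\partial B_r$ are joined by $13$ steps on $\partial B_r$ of length less than $r/4$. Iterating the previous estimate gives, for large $n$,
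$$
w\ge2m_n:=(c_0/2)^{13}M_nr_n\quad\text{on }\partial B_{r_n}\ .
$$
We now apply \eqref{c7} to \eqref{c5} with $(r,m)=(r_n,m_n)$ and let $n\to\infty$. It follows that $w\ge w_0e^{\gamma(|x|-R_0)/4}$ for $|x|>R_0$, and $f$ is fast.

\step3 Assume that $w\le C(1+|x|)$. Let $r=|y|$ be large and let $m$ be the minimum of $w$ on $\overline B_{s_0}(y)$, so that $2w_0\le m\le Cr$. Since $H_m(s)\ge A+\gamma(m-s)^2/(2m)$ on $[m/2,m]$, we have
$$
Z_m(m)\le C\sqrt m\le r/2-s_0=d_0
$$
for the annulus \eqref{c4}. Thus $Z_m(w)-d\ge Z_m(m)-d_0$ on $\partial D$, and \eqref{c6} yields $Z_m(w)\ge Z_m(m)-s_0$ in $B_{2s_0}(y)$. As $H_m(s)\le A+\gamma(m-s)$ for $s\le m$, this implies $w\ge m-C_1$ in $B_{2s_0}(y)$, with $C_1:=Ae^{\gamma s_0}/\gamma$.

By \eqref{c3} and (R2), the non-negative function $w-m+C_1$ is bounded in $B_{s_0}(y)$ independently of $y$. Then (R1) gives $|\nabla w(y)|\le C$, and $f$ is slow.
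\end{proof}

\subsection{Symmetry of fast ground states}

\begin{lemma}\label{lemc4}
If $f$ is fast, then $|\nabla f|/f\to q$ as $|x|\to\infty$. The set $\mathcal S:=\{\nabla f=0\}$ is compact, and $\R^N\setminus\mathcal S$ is connected and dense.
\end{lemma}

\begin{proof}
\step1 Let $\Gamma(r):=\int_r^\infty\rho^{-q}\,ds\sim\rho(r)^{-q}/q$. We claim that
\begin{equation}
c\,\Gamma(|x|)\le f(x)\le C\,\Gamma(|x|)\ ,\qquad|x|\ge1\ .\label{c8}
\end{equation}
By \eqref{c2}, $\Q[-c\Gamma]=0<\Q[-f]$. The lower bound thus follows from Lemma~\ref{lemc1} once it holds for $|x|=1$. Suppose next that $f\le Ce^{-\sigma|x|}$ with $\sigma>0$, and put
$$
G(r):=\frac M{\rho(r)}\Big(1+\int_1^r\rho(s)e^{-\sigma s}\,ds\Big)\ ,\qquad U(r):=\int_r^\infty G^q\,ds\ .
$$
For large $M$ we have $\Q[-U]=Me^{-\sigma|x|}>\Q[-f]$, and $U\ge f$ for $|x|=1$. So $f\le U$ for $|x|\ge1$ by Lemma~\ref{lemc1}. Now $U\le Ce^{-q\sigma r}$ if $\sigma<1$, and $U\le C\Gamma$ if $\sigma>1$. Starting from $\sigma=q^{-j-1/2}$ with a large integer $j$, we reach \eqref{c8} in finitely many steps.

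\step2 Let $|x_n|\to\infty$. Along a subsequence, $x_n/|x_n|\to\theta$ and $\log f(x_n)-\log f(x_n+\cdot)$ converges in $C^1_{loc}$ to a function $v$ with bounded gradient. Since
$$
\Q[-\log f]=f^{2-p}+(p-1)|\nabla\log f|^p\ ,
$$
we have $\Q[v]=(p-1)|\nabla v|^p$. Moreover $v-qx\cdot\theta$ is bounded by \eqref{c8}. Lemma~\ref{lemc2}, applied to $e=-\theta$ and to all unit vectors $e\perp\theta$, shows that $v=V(x\cdot\theta)$ with $V'\ge0$.

The bounded function $Y=(V')^{p-1}$ solves $Y'=Y(Y^q/q-1)$. If $V'>q$ somewhere, then $Y$ is unbounded. If $V'<q$ somewhere, then $V'(s)\to0$ as $s\to\infty$ and $V(s)-qs$ is unbounded. Hence $V'\equiv q$. This proves the first assertion and the compactness of $\mathcal S$.

\step3 The set $\mathcal S$ has no interior point, by \eqref{i2} and $f>0$. As $N\ge2$, its complement has only one unbounded component. Suppose that it has a bounded component $D$. For $\kappa>0$, the continuous field $e^{-\kappa f}|\nabla f|^{p-2}\nabla f$ vanishes on $\partial D$, so it belongs to $W^{1,2}_0(D)$ by (R3). Integrating its divergence gives
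$$
0=\int_De^{-\kappa f}\big(|\nabla f|^{p-1}-\kappa|\nabla f|^p-f\big)\le\int_De^{-\kappa f}\big(\kappa^{1-p}-f\big)\ ,
$$
which is false for large $\kappa$.
\end{proof}

\begin{proposition}\label{propc5}
A fast ground state is radially symmetric about some point.
\end{proposition}

\begin{proof}
\step1 Fix $f_1\in(0,\min_{\mathcal S}f)$ and a smooth positive function $H$ on $(0,\infty)$ with $H(s)=\sqrt s$ for $s\le f_1/2$ and $H(s)=s^{q+1}$ for $s\ge f_1$. The function $z:=\int_0^fds/H(s)$ tends to zero at infinity and, by \eqref{c1},
$$
\Q[-z]=\Theta(f,|\nabla z|)\ ,\qquad\Theta(s,\xi):=sH(s)^{1-p}+(p-1)H'(s)\xi^p\ .
$$
Here $\Theta=s^{(3-p)/2}+(p-1)\xi^p/(2\sqrt s)$ for $s\le f_1/2$, and $\Theta=s^{1-p}+ps^q\xi^p$ for $s\ge f_1$. Since $1<p<2$, there are $f_0\in(0,f_1/2)$ and $\xi_0>0$ such that
\begin{align}
\partial_s\Theta(s,\xi)<0&\quad\text{if }0<s\le f_0\text{ and }\xi\ge\sqrt s\ ,\label{c9}\\
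\partial_s\Theta(s,\xi)<0&\quad\text{if }f_1\le s\le\|f\|_\infty\text{ and }\xi\le\xi_0\ .\label{c10}
\end{align}
By Lemma~\ref{lemc4} and $q>1$, there is $R_1$ such that $f\le f_0$ and $|\nabla z|\ge\sqrt f$ for $|x|\ge R_1$.

\step2 Fix $e\in\Sp$ and put $\Sigma_\lambda:=\{x\cdot e>\lambda\}$. Let $f_\lambda$ and $z_\lambda$ be the reflections of $f$ and $z$ in $\partial\Sigma_\lambda$, and let $I$ be the set of $\lambda\in\R$ such that $f>f_\lambda$ somewhere in $\Sigma_\lambda$. It is open, and it is not empty since $f_\lambda(0)\to0$ as $\lambda\to-\infty$.

For $\lambda\in I$, the function $z-z_\lambda$ has a positive supremum in $\Sigma_\lambda$ and vanishes on $\partial\Sigma_\lambda$ and at infinity. Lemma~\ref{lemc1} gives $x_\lambda\in\Sigma_\lambda$ at which
\begin{equation}
f_\lambda<f\ ,\qquad\nabla z_\lambda=\nabla z\ ,\qquad\Theta(f_\lambda,|\nabla z|)\le\Theta(f,|\nabla z|)\ .\label{c11}
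\end{equation}
By \eqref{c9}, $|x_\lambda|<R_1$. Thus $\mu:=\sup I$ is finite, and $f\le f_\mu$ in $\Sigma_\mu$. Along a sequence $\lambda\to\mu$ in $I$, the points $x_\lambda$ converge to some $\bar x\in\overline\Sigma_\mu$, at which $f=f_\mu$ and $\nabla f=\nabla f_\mu$. If $\bar x\in\mathcal S$, then $f(\bar x)>f_1$ and $\nabla z(x_\lambda)\to0$, so that \eqref{c11} contradicts \eqref{c10}. Hence $\nabla f(\bar x)\ne0$.

\step3 Near $\bar x$, the difference $f_\mu-f$ solves a linear uniformly elliptic equation with bounded coefficients. It is non-negative in $\Sigma_\mu$ and vanishes at $\bar x$ together with its gradient. By the strong maximum principle, and Hopf's lemma if $\bar x\in\partial\Sigma_\mu$, it vanishes on a non-empty open subset of $\R^N\setminus\mathcal S$.

The set of points of $\R^N\setminus\mathcal S$ near which $f=f_\mu$ is therefore open and non-empty. It is also closed in $\R^N\setminus\mathcal S$: at a limit point we have $\nabla f_\mu=\nabla f\ne0$, so both functions are analytic nearby. Lemma~\ref{lemc4} then gives $f\equiv f_\mu$. Thus $f$ has a hyperplane of symmetry orthogonal to every direction. All these hyperplanes contain the center of mass of $f$, and $f$ is radial about that point.
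\end{proof}

\subsection{Refined asymptotics for slow ground states}

Let $f$ be slow and $L:=\|\nabla w\|_\infty$. We fix $\eta\in(0,1/(2\alpha+2)]$, on which one more smallness condition depending only on $p$ is imposed below, and put
$$
\Lambda:=\frac{L^p}\eta\ ,\qquad\phi(s):=\int_0^se^{-q\Lambda/t}\,dt\ ,\qquad z:=\phi(w)\ ,\qquad\sigma:=\frac\Lambda w\ .
$$
By \eqref{c1} and \eqref{c3}, there holds in the whole of $\R^N$
\begin{equation}
\Q[z]=e^{-\sigma}\Big[1+(\alpha\sigma+\sigma^2)\frac{|\nabla w|^p}\Lambda\Big]\le e^{-\sigma}\Big[1+\frac{\sigma+\sigma^2}2\Big]<1\ .\label{c12}
\end{equation}
We first show that $w$ has approximate supporting planes of slope one.

\begin{lemma}\label{lemc6}
For every $x\in\R^N$ and $T\ge1$ there is $\theta\in\Sp$ such that
\begin{equation}
w(x+h)\ge w(x)+\theta\cdot h-C\log(2+T)\ ,\qquad|h|\le T\ .\label{c13}
\end{equation}
\end{lemma}

\begin{proof}
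\step1 Let $\zeta(r):=\int_0^r\tau^q$ and $\kappa\in(0,1)$. By \eqref{c2} and Lemma~\ref{lemb1}, $\Q[\kappa\zeta(|\cdot-x|)]=\kappa^{p-1}<\Q[w]$ in $\R^N$. By Lemma~\ref{lemc1}, the maximum of $w-\kappa\zeta(|\cdot-x|)$ over $\overline B_R(x)$ is attained on the boundary. Letting $\kappa\to1$ and using the lower bound on $\tau$, we find
\begin{equation}
\max_{\partial B_R(x)}w\ge w(x)+\zeta(R)\ge w(x)+R-C\log(2+R)\ .\label{c14}
\end{equation}

\step2 Let $\psi(r):=\int_{N^2}^r(1+N/s)^q\,ds$. By \eqref{c2},
$$
\Q[-\psi]=1+\frac1r-\frac{N(N-2)}{r^2}\ge1\ ,\qquad r\ge N^2\ .
$$
By \eqref{c12} and Lemma~\ref{lemc1}, the coercive function $z+\psi(|\cdot-y|)$ attains its minimum over $\{|x-y|\ge N^2\}$ on the boundary. Since $|\nabla z|\le L$, it follows that
$$
z(y)-z(x)\le|x-y|+C\log(2+|x-y|)\ ,\qquad x,y\in\R^N\ .
$$
If $w(y)>w(x)$, then $w(y)-w(x)$ exceeds $z(y)-z(x)$ by
$$
\int_{w(x)}^{w(y)}\big(1-e^{-q\Lambda/t}\big)\,dt\le\int_0^{L|x-y|}\min\Big\{1,\frac{q\Lambda}t\Big\}\,dt\ .
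$$
Consequently,
\begin{equation}
w(y)-w(x)\le|x-y|+C\log(2+|x-y|)\ ,\qquad x,y\in\R^N\ .\label{c15}
\end{equation}

\step3 Take $R=T^2$ and let the maximum in \eqref{c14} be attained at $x+R\theta$. For $|h|\le T$ we have $|R\theta-h|\le R-\theta\cdot h+1/2$. Applying \eqref{c15} to the points $x+R\theta$ and $x+h$ and using \eqref{c14} gives \eqref{c13}.
\end{proof}

\begin{proposition}\label{propc7}
There is an admissible set $K$ such that $w(x)=h_K(x)+o(|x|)$ as $|x|\to\infty$.
\end{proposition}

\begin{proof}
\step1 Adding \eqref{c13} for $h$ and $-h$ gives
$$
2w(x)\le w(x+h)+w(x-h)+C\log(2+|h|)\ ,\qquad x,h\in\R^N\ .
$$
The bounded sequence $D_j:=2^{-j}(w(x+2^jh)-w(x))$, $j\ge0$, thus satisfies $D_j\le D_{j+1}+C2^{-j}\log(2+2^j|h|)$, and so it converges. As $w$ is Lipschitz continuous, the limit $W(h)$ does not depend on $x$, and $2^{-j}w(2^j\cdot)\to W$ locally uniformly. Hence $W(0)=0$, $W(2h)=2W(h)$, and $w(x)=W(x)+o(|x|)$. Summing the inequalities for $D_j$, we also obtain
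\begin{equation}
w(x+h)-w(x)\le W(h)+C\log(2+|h|)\ ,\qquad x,h\in\R^N\ .\label{c16}
\end{equation}

Let $K$ be the closed set of $\theta\in\Sp$ such that $\theta\cdot y\le W(y)$ for all $y$. Given $x$, we apply \eqref{c13} at the point $2^jx$ with $T=4^j$, divide by $2^j$, and pass to the limit along a subsequence. We get $\theta\in\Sp$ such that $W(x+h)\ge W(x)+\theta\cdot h$ for all $h$. The choices $h=\pm x$ give $W(x)=\theta\cdot x$, and then $\theta\in K$. Therefore $W=h_K$.

\step2 Clearly $W\ge0$. Assume for contradiction that $W(e)=0$ for some $e\in\Sp$. If $|x_n|\to\infty$, then by \eqref{c3} and (R1) a subsequence of $w(x_n+\cdot)-w(x_n)$ converges in $C^1_{loc}$ to a Lipschitz continuous solution to $\Q[v]=1$. By \eqref{c16} and Lemma~\ref{lemc2}, $\partial_ev\le0$. As $0<\phi'<1$, we deduce that $\limsup_{|x|\to\infty}\partial_ez\le0$, so that
$$
\limsup_{|x|\to\infty}\,(z(x+se)-z(x))\le0\quad\text{for each }s>0\ .
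$$
Since $z$ tends to infinity, we may fix $s$ such that $z(se)-z(0)>\phi(\Lambda)$. Lemma~\ref{lemc1} gives points $x_2$ and $x_1=x_2+se$ with
$$
z(x_1)>z(x_2)+\phi(\Lambda)\ ,\qquad\nabla z(x_1)=\nabla z(x_2)\ ,\qquad\Q[z](x_1)\le\Q[z](x_2)\ .
$$
Put $\sigma_i:=\Lambda/w(x_i)$ and $E:=|\nabla w(x_2)|^p/\Lambda\le\eta$. The first relation gives $\sigma_1<\min\{1,\sigma_2\}$. The second gives $|\nabla w(x_1)|=e^{q(\sigma_1-\sigma_2)}|\nabla w(x_2)|$. By \eqref{c12}, the third then reads
$$
J(\sigma_1)\le J(\sigma_2)\ ,\qquad J(t):=e^{-t}\Big[1+(\alpha t+t^2)Ee^{pq(t-\sigma_2)}\Big]\ .
$$
If $\sigma_2\ge4$, then $J(\sigma_2)\le11e^{-4}<e^{-1}<J(\sigma_1)$ by \eqref{c12}. If $\sigma_2<4$, then $J'\le-e^{-4}+C(p)\eta$ on $[0,\sigma_2]$, and $J$ is strictly decreasing there provided $\eta<e^{-4}/C(p)$. In both cases we reach a contradiction. Hence $h_K>0$ on $\Sp$.
\end{proof}

\section{Proofs of Theorems~\ref{thm1}, \ref{thm2}, and \ref{thm3}}\label{s4}

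\begin{proof}[Proof of Theorem~\ref{thm1}]
Well-posedness was shown in Section~\ref{s2.1}. If $p\le p_s$, Lemma~\ref{lemb3} gives the result with $a_*=\infty$. If $p>p_s$, the disjoint non-empty open sets $\mathcal A$ and $\mathcal C$ cannot cover $(0,\infty)$, so $\mathcal B=\{a_*\}$ by Lemma~\ref{lemb2} and Proposition~\ref{propb4}. Each of the intervals $(0,a_*)$ and $(a_*,\infty)$ is contained in $\mathcal A$ or in $\mathcal C$ by connectedness. Lemma~\ref{lemb3} shows that $\mathcal C=(0,a_*)$ and $\mathcal A=(a_*,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The two alternatives exclude each other. The set $K$ is unique, since \eqref{i4} determines $h_K$ and $K=\{\theta\in\Sp:h_K(\theta)=1\}$.

\medskip\noindent\textbf{Case~1: $N=1$.} Let $f$ attain its maximum $a$ at $x_0$. Both functions $f(x_0\pm r)$ solve \eqref{i3}, so $f(x)=f(|x-x_0|,a)$. As $f\ge0$, we have $a\le a_*$, and Theorem~\ref{thm1} gives either (a), or (b) with $K=\{-1,1\}$.

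\medskip\noindent\textbf{Case~2: $N\ge2$.} We use Proposition~\ref{propc3}. If $f$ is fast, it is radial about some point by Proposition~\ref{propc5}. Its profile is then an exponentially decaying positive solution to \eqref{i3}, and Theorem~\ref{thm1} gives (a). If $f$ is slow, then $w/h_K\to1$ by Proposition~\ref{propc7}, which is \eqref{i4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We use the following form of the method of sub- and supersolutions \cite{DH76,Ku89}: if $\underline f\le\overline f$ are Lipschitz continuous on a closed ball and are a weak subsolution and a weak supersolution to \eqref{i2} there, then a weak solution in $W^{1,p}$ of that ball lies between them. By (R1) and a diagonal argument, a locally Lipschitz continuous ordered pair in $\R^N$ then yields a solution in $C^1(\R^N)$ between them.

Let $\Phi$ be one of the profiles of Theorem~\ref{thm1}~(c) in dimension one, and put $g:=|\Phi'|^{p-1}$ and $\varepsilon:=1-\Phi/g$. Then $g'=\Phi-g$, and $\varepsilon(s)\to0$ as $s\to\infty$ by Lemma~\ref{lemb2}. For a positive function $z$, the computation leading to \eqref{c1} gives
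\begin{equation}
\Q[-\Phi(z)]-\Phi(z)=g(z)\Big[\Q[z]-1+\varepsilon(z)\big(1-|\nabla z|^p\big)\Big]\ .\label{d1}
\end{equation}

\step1 Let $(\theta_j)_{j\ge1}$ be a dense sequence in $K$, repetitions being allowed, and set
$$
z_1(x):=\max_{j\ge1}\,(x\cdot\theta_j-j)\ .
$$
Then $z_1=h_K+o(|x|)$, and in particular $z_1$ is bounded from below. Locally $z_1$ is a maximum of finitely many affine functions of slope one. So $|\nabla z_1|=1$ a.e., and $\Delta_pz_1=\Delta z_1$ is a non-negative measure. By \eqref{d1}, $\overline f:=\Phi(M+z_1)$ is a weak supersolution to \eqref{i2} for all large constants $M$.

\step2 Put $\delta:=\frac12\min_{\Sp}h_K>0$, $\lambda:=\delta^{2-p}/(4q)$, and
$$
v(x):=\frac1\lambda\log\sum_{j\ge1}e^{\lambda(x\cdot\theta_j-j)}\ .
$$
This function is smooth and convex, with
$$
z_1\le v\le h_K+C\ ,\qquad|\nabla v|\le1\ ,\qquad\Delta v=\lambda(1-|\nabla v|^2)\ .
$$
By convexity $|\nabla v(x)|\ge(v(x)-v(0))/|x|$, so there is $v_0$ such that $|\nabla v|\ge\delta$ on $\{v\ge v_0\}$. On this set, with $Y:=|\nabla v|^{p-1}$, convexity and $p<2$ give
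$$
\Delta_pv\le|\nabla v|^{p-2}\Delta v\le\frac{1-Y^{2q}}{4q}\le\frac{1-Y}2\ ,\quad\text{hence}\quad\Q[v]\le\frac{1+Y}2\ .
$$
We now flatten $v$ near its minimum. Let
$$
\beta(s):=\big(1-e^{-(s-v_0)/2}\big)_+\ ,\qquad z_2:=v+\int_v^\infty\big(1-\beta(s)^q\big)\,ds\ .
$$
Then $v\le z_2\le v+C$, and $|\nabla z_2|^{p-2}\nabla z_2=\beta(v)|\nabla v|^{p-2}\nabla v$ is locally Lipschitz continuous. On $\{v>v_0\}$ we have $\beta'=(1-\beta)/2$, whence
$$
1-\Q[z_2]\ge1-\beta\,\frac{1+Y}2-\frac{1-\beta}2=\frac{1-|\nabla z_2|^{p-1}}2\ge\frac{1-|\nabla z_2|^p}{2pq}\ .
$$
The resulting inequality also holds a.e. on $\{v\le v_0\}$, where $z_2$ is constant. If $M$ is so large that $\varepsilon(M+z_2)\le1/(2pq)$ in $\R^N$, then $\underline f:=\Phi(M+z_2)$ is a weak subsolution by \eqref{d1}.

\step3 Since $z_1\le z_2$ and $\Phi$ decreases, $0<\underline f\le\overline f$. We obtain a ground state $f=\Phi(M+z)$ with $z_1\le z\le v+C$. Thus $z=h_K+o(|x|)$, and \eqref{i4} follows from $s^\alpha\Phi(s)\to\alpha^\alpha$. Also $\|f\|_\infty\le\Phi(M+\min z_1)$, which tends to zero as $M\to\infty$.

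Finally, if $f$ were radial about $x_0$, then $z(x_0+r\theta)=z(x_0+r\theta_1)\ge r-C$ for all $\theta\in\Sp$ and $r>0$. As $N\ge2$, we can choose $\theta$ different from every $\theta_j$. For this direction $v(x_0+r\theta)-r\to-\infty$ by dominated convergence, which contradicts $z\le v+C$.
\end{proof}

\end{document}
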